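# The one-third law for phase separation in a chaotic flow is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Cahn–Hilliard mixture stirred by a chaotic flow is expected to stop coarsening at a size proportional to the cube root of the mobility. We prove that this size is attained. A droplet below it survives forever in any incompressible flow of given strain rate, uniformly in the interface width (with a logarithmic correction for very dilute planar mixtures). For alternating uniform shears this gives a two-sided law for the largest sustainable domain size, at every composition. The bounds match up to constants for random shears, and up to one logarithm for periodic ones. For the deterministic sine flow at large amplitude, we prove the upper bound up to logarithms.

---

A demixing fluid lowers its interfacial energy by forming ever larger domains, while stirring stretches the interfaces and puts energy back. Berthier, Barrat and Kurchan [1] studied this competition in a flow of alternating sine shears. From simulations and a comparison of time scales, they proposed that Lagrangian chaos selects the size

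$$L^\star=\xi\,(D/\lambda T)^{1/3}.\tag{1}$$

Here $\xi$ is the interface width, $T$ the period, $\lambda$ the Lyapunov exponent, and $D=\Gamma T/\xi^2$ the reduced mobility. Their fitted exponent was 0.27.

Later simulations found arrest in active mixtures and in regular flows [2], and a crossover from droplets to filaments [3]. Rigorous work has bounded the concentration fluctuations [3] and shown that strong stirring homogenises the mixture [4,5]. Without flow, the method of Kohn and Otto [6] limits how fast domains grow. Such arguments do not show that domains of size $L^\star$ can exist under stirring. Droplets in shear have been simulated [7], and relaxation to spheres is known in unforced sharp-interface models [8]. What is needed for (1) is stability under permanent forcing, uniformly as $\xi\to0$.

In this paper we prove such stability (Theorem 1) and use it to obtain a two-sided form of (1) (Theorem 2). We then treat the deterministic flow of Ref. [1] (Theorem 3). We know of no earlier proof that the exponent $1/3$ is attained, nor of a bound of this kind for a deterministic chaotic flow.

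The concentration obeys

$$\partial_t\phi+v\cdot\nabla\phi=\Gamma\nabla^2\mu,\qquad \mu=-\xi^2\nabla^2\phi+W'(\phi),\qquad W=\tfrac14(1-\phi^2)^2 .$$

The free energy is $F=\int[\tfrac12\xi^2|\nabla\phi|^2+W]$, and the surface tension is $\sigma=\sigma_0\xi$ with $\sigma_0=2\sqrt2/3$. Brackets denote spatial averages. We write $\langle\phi\rangle=2\theta-1$, where by symmetry $0<\theta\le1/2$.

The velocity is incompressible and Lipschitz in space. It is the sum of a periodic field and a linear field, and the linear part carries the lattice of periods along (Lees–Edwards conditions [9]). The cell is initially a cube of side $L$. We call the flow *admissible* if the shortest period never falls below $L$. Every flow on a fixed periodic cube is admissible.

We consider strong solutions with $H^2$ data; see Ref. [4]. A moving lattice only introduces a time-dependent constant metric. If $S$ bounds the norm of the symmetric part of $\nabla v$, then

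$$\dot F=-\Gamma\!\int|\nabla\mu|^2-\xi^2\!\int\nabla\phi\cdot(\nabla v)\nabla\phi\;\le\;-\Gamma\!\int|\nabla\mu|^2+2SF.\tag{2}$$

***Survival of isolated droplets. —*** Let $\chi_{X,R}$ equal $1$ on the ball of centre $X$ and radius $R$, and $-1$ elsewhere.

**Theorem 1.** *Let $d=2$ or $3$, and define $R$ by $|B_R|=\theta L^d$. Put $G=\ln(L/R)$ if $d=2$ and $G=1$ if $d=3$. For every $\kappa>0$ there is $c>0$, depending only on $\kappa$ and $d$, with the following property. If*

$$\xi L^d\le cR^{d+1},\qquad SR^3G\le c\,\Gamma\xi,\tag{3}$$

*there is a nonempty open set of initial conditions of composition $\theta$ such that, in every admissible flow of strain rate at most $S$ and for all $t\ge0$,*

$$F\le(1+\kappa)\,\sigma|\partial B_R|,\qquad \min_X\int|\phi-\chi_{X,R}|\le\kappa R^d .$$

The first condition in (3) keeps the droplet from dissolving in the matrix. The second reads $R\lesssim\xi(D/STG)^{1/3}$.

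We measure lengths in units of $R$, and set $\varepsilon=\xi/R$, $\Lambda=L/R$, $\omega=|B_1|$. Since $\theta\le1/2$, we have $\Lambda>2.03$, so the ball of radius $b=1.01$ embeds in the cell. Define

$$e=\frac\varepsilon2|\nabla\phi|^2+\frac W\varepsilon,\qquad E=\int e,\qquad w=-\varepsilon\nabla^2\phi+\frac{W'}\varepsilon,$$

together with $E_0=\sigma_0d\omega$ and $\operatorname{dist}\phi=\min_X\int|\phi-\chi_{X,1}|$. Conservation of mass and Eq. (2) become

$$\int(\phi+1)=2\omega,\qquad \dot E\le-\frac{\Gamma\xi}{R^3}\|\nabla w\|_2^2+2SE.\tag{4}$$

The proof rests on two static lemmas. They hold for any $\phi$ of this mass, on any flat torus of volume $\Lambda^d\ge2\omega$ with shortest period at least $\Lambda$.

**Lemma 1 (barrier).** *For every sufficiently small $\rho>0$ there are $\delta,\eta>0$ such that $\varepsilon\Lambda^d\le\eta$ and $\operatorname{dist}\phi=\rho$ imply $E>E_0+\delta$.*

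**Lemma 2 (gap).** *For all sufficiently small $\rho,\delta>0$ there are $\eta,c_0>0$ such that $\varepsilon\Lambda^d\le\eta$, $\operatorname{dist}\phi\le\rho$ and $E_0+\delta/2\le E\le E_0+\delta$ imply $\|\nabla w\|_2^2\ge c_0/G$.*

*Proof of Theorem 1.* Choose $\rho\le\kappa$, then $\delta\le\kappa E_0$, then $\eta$, so that both lemmas apply. Consider the open set

$$\operatorname{dist}\phi<\rho,\qquad E<E_0+\delta.$$

For small $\varepsilon$ it contains a radial tanh profile, cut off to $\pm1$ at distance $\sqrt\varepsilon$ from the interface, with its radius adjusted to fit the mass.

Suppose a solution first leaves this set at time $t_1$. Lemma 1 excludes $\operatorname{dist}\phi=\rho$ at that time, so $E(t_1)=E_0+\delta$. Lemma 2 then applies on a short interval before $t_1$, where it gives

$$\dot E\le-\frac{c_0\Gamma\xi}{R^3G}+2S(E_0+\delta)<0$$

if $c$ is small. Hence $E$ cannot have risen to $E_0+\delta$. ∎

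***Barrier and dissipation gap. —*** The first lemma is a diffuse, volume-uniform version of the local minimality of balls [10,11].

*Proof of Lemma 1.* Suppose there are $\phi_i$ with $\operatorname{dist}\phi_i=\rho$, $E\le E_0+o(1)$ and $\varepsilon_i\Lambda_i^d\to0$. Centre the optimal ball at the origin. Since $W\ge(|\phi|-1)^2/4$,

$$\big\||\phi_i|-1\big\|_1\le(4\varepsilon_iE\Lambda_i^d)^{1/2}\to0 .$$

The coarea formula gives $E\ge\int\sqrt{2W(s)}\operatorname{Per}\{\phi_i>s\}\,ds$. We can therefore choose levels $|s_i|\le1-\gamma_i$, with $\gamma_i\to0$ slowly, such that $\Omega_i=\{\phi_i>s_i\}$ satisfies

$$\operatorname{Per}\Omega_i\le d\omega+o(1),\qquad \|\phi_i+1-2\cdot1_{\Omega_i}\|_1\to0 .$$

In particular $|\Omega_i|\to\omega$, and $q(r)=|\Omega_i\setminus B_r|\le\rho$ for $r\ge1$.

Put $\beta=(d-1)/d$. Sets of volume $q\le\omega/2$ have perimeter at least $c_1q^\beta$, with $c_1$ depending only on $d$. This follows from the relative isoperimetric inequality on a covering by unit balls.

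For small $\rho$, there is a set of radii $r\in(1,b)$ of positive measure on which $-q'(r)\le c_1q^\beta/4$. Otherwise $q^{1/d}$ would drop by $c_1(b-1)/4d$ across the interval, which is impossible. Cutting $\Omega_i$ at such a radius gives

$$\operatorname{Per}\Omega_i\ge\operatorname{Per}(\Omega_i\cap B_r)+\tfrac12c_1q^\beta\ge d\omega-o(1)-Cq+\tfrac12c_1q^\beta .$$

The last step is the Euclidean isoperimetric inequality. As $q\le\rho$ is small, this forces $q\to0$.

The sets $\Omega_i\cap B_r\subset B_b$ thus have volume tending to $\omega$ and perimeter tending to $d\omega$. By compactness and uniqueness in the isoperimetric problem, a subsequence converges in $L^1$ to a unit ball. This contradicts $\operatorname{dist}\phi_i=\rho$. ∎

For the second lemma we use the stress $\Pi=e\,I-\varepsilon\nabla\phi\otimes\nabla\phi$. It satisfies $\nabla\cdot\Pi=w\nabla\phi$, so for compactly supported vector fields $Y$,

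$$\int\Pi:\nabla Y=\int(\phi+1)\,\nabla\cdot(wY).\tag{5}$$

We also use Tonegawa's theorem [12]. Suppose that $\varepsilon_i\to0$ and that, on a ball, $E$, $\sup|\phi_i|$ and $\|w_i\|_{W^{1,p}}$ are bounded for some $p\in(d/2,d)$. For $d\le3$ an $H^1$ bound suffices. Then, along a subsequence:

- $\phi_i\to2\cdot1_\Omega-1$ almost everywhere, for a set $\Omega$ of finite perimeter.
- $e_i\,dx\to\sigma_0\|V\|$, where $V$ is an *integral* $(d-1)$-varifold.
- The two parts of the energy have the same limit, and $\int\Pi_i:\nabla Y\to\sigma_0\,\delta V(Y)$.
- $\phi_i\to\pm1$ locally uniformly off the support of $V$.

The perimeter measure of $\Omega$ is at most $\|V\|$ [10].

*Proof of Lemma 2.* Fix small $\rho,\delta$. Suppose a sequence satisfies the hypotheses on $\operatorname{dist}\phi_i$ and $E$, with $\varepsilon_i\Lambda_i^d\to0$ and $G_i\|\nabla w_i\|_2^2\to0$. Centre the optimal ball at the origin. We shall show that $E\to E_0$ along a subsequence, contradicting $E\ge E_0+\delta/2$.

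*(i) The chemical potential becomes constant.* Let $\bar w_i$ be the mean of $w_i$ on $B_b$. As in Ref. [13], take $Y$ in (5) supported in $B_b$ and equal to $x$ on $B_1$. Then

$$\int(\phi_i+1)\nabla\cdot Y\ge2d\omega-C\rho\ge d\omega .$$

The left side of (5) is at most $CE$. By Poincaré's inequality, replacing $w_i$ by $\bar w_i$ on the right costs at most $C\|\nabla w_i\|_2$. Hence $|\bar w_i|\le K$, with $K$ depending only on $d$, and we may assume $\bar w_i\to\bar w$.

Spherical means of $w_i$ at radii $1$ and $\Lambda$ about any point differ by at most

$$C\Big(\int_1^\Lambda r^{1-d}dr\Big)^{1/2}\|\nabla w_i\|_2\le CG^{1/2}\|\nabla w_i\|_2\to0 .$$

Combined with Poincaré's inequality at scales $1$ and $\Lambda$, this shows that $w_i\to\bar w$ in $H^1$ on unit balls, uniformly in their centres. In particular $\|w_i\|_2\le C\Lambda_i^{d/2}$.

*(ii) Local limits.* We first check that $\phi_i$ is bounded. In the variable $x/\varepsilon$ it solves $-\nabla^2\phi+\phi^3-\phi=\varepsilon w$. By the embedding $H^1\subset L^6$, the right side has $L^2$ norm $O(\varepsilon^{1-d/6})$ on unit balls of that variable.

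Subtract the solution of the Dirichlet problem with this right side, which is uniformly small. The difference $U$ obeys $\nabla^2U\ge U^3/4$ wherever $U\ge4$, and symmetrically for $-U$. The Keller–Osserman barrier then bounds $|U|$ at the centre of the ball.

Tonegawa's theorem therefore applies around any sequence of points. Equation (5) gives

$$\sigma_0\,\delta V(Y)=2\bar w\int_\Omega\nabla\cdot Y.\tag{6}$$

So every such limit has mean curvature at most $2K/\sigma_0$. The monotonicity formula [14] gives $\|V\|(B_r(x))\ge c_2r^{d-1}$ for $x$ in its support and $r\le1$.

*(iii) The droplet is a sphere.* Fix $1<b_1<b_2<b_3<b$, and take the limit around the origin. It satisfies

$$\|V\|(B_b)\le d\omega+\delta/\sigma_0,\qquad |(\Omega\,\triangle\,B_1)\cap B_b|\le\rho .$$

Let $\rho,\delta\to0$ along any family of such limits. By lower semicontinuity, any weak limit of $\|V\|$ in $B_b$ dominates the area measure of the unit sphere. By the mass bound it equals that measure.

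The curvature bound is uniform and $V$ is integral, so monotonicity and Allard's regularity theorem [14] apply. For $\rho,\delta$ small enough, the part of $V$ in a neighbourhood of $\overline{B_{b_3}}$ is thus a single $C^{1,1/2}$ graph $\Sigma\subset B_{b_1}$ over the unit sphere, of multiplicity one. Its area is as close to $d\omega$ as we wish.

In that neighbourhood $\Omega$ is the interior of $\Sigma$. By (6), $\Sigma$ has constant mean curvature. It is therefore smooth, and is a sphere (by Alexandrov's theorem if $d=3$).

*(iv) No energy remains outside.* By (iii), the energy outside $B_{b_1}$ is eventually below any fixed threshold, provided $\rho$ and $\delta$ are small enough.

Take any points $x_i\notin B_{b_2}$ and let $r=b_2-b_1$. The limit varifold around $x_i$ has too little mass in the ball of radius $r$ for its support to meet the ball of radius $r/2$. Hence $\phi_i\to\pm1$ uniformly on the ball of radius $r/4$. The sign is negative because $\rho$ is small. Since the points were arbitrary, $\phi_i\to-1$ uniformly outside $B_{b_2}$.

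In that region $W'(\phi)(\phi+1)\ge W(\phi)$ and $\int(\phi+1)^2\le C\varepsilon$. Multiply the definition of $w$ by $\zeta^2(\phi+1)$, where $\zeta$ is a cutoff equal to $0$ on $B_{b_2}$ and $1$ outside $B_{b_3}$. Integration by parts gives

$$\int\zeta^2e_i\le C\varepsilon_i^{1/2}\|w_i\|_2+C\varepsilon_i\le C(\varepsilon_i\Lambda_i^d)^{1/2}\to0 .$$

The mass $\int|\phi_i+1|$ outside $B_{b_3}$ obeys the same bound. So $\Sigma$ encloses the volume $\omega$ and is a unit sphere. Therefore $E\to\sigma_0|\Sigma|=E_0$. ∎

***Scaling law in uniformly chaotic flows. —*** From now on $d=2$. Seen from a fluid particle, on scales much smaller than its wavelength, the flow of Ref. [1] is a succession of uniform shears. We consider such a succession on the whole cell. In the two halves of the $j$th cycle,

$$v=(2a_jy/T,\;0),\qquad\text{then}\qquad v=(0,\;2a_j'x/T).\tag{7}$$

Fix an integer $a\ge1$. In the *periodic* flow $a_j=a_j'=a$, which generates a cat map. In the *random* flow the $a_j,a_j'$ are independent and equal $\pm a$ with equal probability.

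Both flows are admissible, since the lattice $L\mathbb Z^2$ is sheared along an axis and returns to itself after each half cycle. Both have $S=a/T$. As shown below, $\lambda T>0$ is a constant fixed by $a$ and the choice of flow.

Let $P=F/\sigma L^2$ be the interface length per unit area. Let $\overline P$ be the lower limit of its time average, including the expectation in the random case. We define the domain size by

$$\mathcal R=2\theta/\overline P,$$

which equals the radius for an assembly of identical discs. Let $\mathcal R_{\max}$ be its supremum over all initial conditions of composition $\theta$.

**Theorem 2.** *There are $c,C>0$, depending only on $a$ and $\theta$, such that whenever $C\xi\le L^\star\le L$,*

$$c\,L^\star\le\mathcal R_{\max}\le C\,N\,L^\star .$$

*Here $N=1$ for the random flow and $N=\ln(2L/L^\star)$ for the periodic flow.*

*Proof of the lower bound.* The flow (7) is also admissible for the cell of side $L/n$, for every integer $n\ge1$. Apply Theorem 1 in that cell, with $\kappa\le1$ and $R=(L/n)\sqrt{\theta/\pi}$. The factor $G$ depends only on $\theta$, and $\Gamma\xi/S=(\lambda T/a)L^{\star3}$. Condition (3) therefore holds whenever $C'\xi\le R\le c'L^\star$.

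Extended periodically, the solution is an emulsion of $n^2$ nearly round droplets which persists forever, for every sequence of signs. It has $P\le4\theta/R$ at all times. Choosing $n$ so that $c'L^\star/2\le R\le c'L^\star$ proves the bound. ∎

The upper bounds use three elementary facts, in the spirit of Ref. [6]. All time averages are taken along one sequence of final times that realises $\overline P$, which we may assume finite.

First, integrating (2) gives

$$\Gamma\,\overline{\langle|\nabla\mu|^2\rangle}\le2S\sigma\overline P.\tag{8}$$

Equation (2) also gives $P(t)\le e^2P(t')$ for $t-1/S\le t'\le t$. So for $\tau\ge1/S$, the mean of $P$ over the times $j\tau$ is at most $e^2S\tau\overline P$.

Second, let $\Psi'=\sqrt{2W}$. Then $|s-s'|^2\le C|\Psi(s)-\Psi(s')|$ for all real $s,s'$, and $\xi\langle|\nabla\Psi(\phi)|\rangle\le\sigma P$. This yields the first of the bounds

$$\langle|\phi(\cdot+h)-\phi|^2\rangle\le C|h|P,\qquad\sum_{|k|>1/\ell}|\hat\phi_k|^2\le C\ell P,\qquad\sum_k\min(1,\ell|k|)^{3/2}|\hat\phi_k|^2\le C\ell P.\tag{9}$$

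The second bound follows by averaging over $|h|\le\ell$. The third follows by summing the second over dyadic scales.

Third, $\operatorname{Var}\phi\ge4\theta(1-\theta)-\langle|1-\phi^2|\rangle\ge2\theta-2(\sigma P)^{1/2}$. Hence

$$\theta\le\operatorname{Var}\phi+\sigma P/\theta.\tag{10}$$

*Proof of the upper bound.* Follow each wavevector $k(t)$ along the flow. Its amplitude obeys $\frac{d}{dt}\hat\phi=-\Gamma|k(t)|^2\hat\mu$. One cycle multiplies $k$ by

$$\begin{pmatrix}1+a_ja_j'&-a_j'\\-a_j&1\end{pmatrix}.$$

Let $M$ be the product of these matrices over a block of duration $\tau=n_0T$, and put $\ell=L^\star$. We construct a weight $m\ge0$, supported in $0<|k|\le1/\ell$, such that for nonzero lattice vectors $k$,

$$\mathbb E\,m(Mk)-m(k)\le-1+CN\,1_{|k|>1/\ell},\qquad \ell|k|\,m(k)\le CN(\ell|k|)^{3/4}.\tag{11}$$

*Random flow.* The matrices with $a_j=a_j'=\pm a$ are hyperbolic and have no common eigendirection. The group generated is thus noncompact and strongly irreducible. By Furstenberg's theorem [15], $\lambda>0$, and $n_0^{-1}\mathbb E\ln|Mk|\to\lambda T$ uniformly over unit vectors $k$.

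The matrices are bounded, so expanding in $p$ gives $\mathbb E|Mk|^{-p}\le(1-p/2)|k|^{-p}$ for some block length and some $p\in(0,1/4]$. Iterating, we can fix $n_0$ so that $\mathbb E|Mk|^{-p}\le\frac12|k|^{-p}$. The weight $m=2(\ell|k|)^{-p}$ on $0<|k|\le1/\ell$ then satisfies (11). This is an elementary instance of the contraction of negative Sobolev norms by random flows [16].

*Periodic flow.* Take $n_0=1$, and let $m(k)$ be the first $n\ge0$ with $|M^nk|>1/\ell$. Then $m(Mk)=m(k)-1$ for $0<|k|\le1/\ell$. The matrix $M$ is symmetric with eigenvalues $e^{\pm\lambda T}$. If $m(k)>2n$, it follows that

$$(2\pi/L)^2\le|M^nk|^2\le e^{-2\lambda Tn}\big(|k|^2+|M^{2n}k|^2\big)\le2\ell^{-2}e^{-2\lambda Tn}.$$

Thus $m\le CN$, and (11) holds.

In both cases let $Q_j=\sum_km(k)|\hat\phi_k(j\tau)|^2\ge0$. Labelling modes by their wavevector at time $j\tau$, we have

$$Q_{j+1}=\sum_km(Mk)|\hat\phi_k(j\tau)|^2-2\Gamma\,\mathrm{Re}\int_{j\tau}^{(j+1)\tau}\sum_km(Mk)|k(t)|^2\hat\phi^*\hat\mu\,dt .$$

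In the first sum, $M$ is independent of $\phi(j\tau)$. In the second, $|k(t)|$ is comparable to $|Mk|$, so (11) gives

$$m(Mk)^2|k(t)|^2\le CN^2\ell^{-2}\min(1,\ell|k(t)|)^{3/2}.$$

The Cauchy–Schwarz inequality, with (9) and (11), now yields

$$\mathbb E\big[Q_{j+1}-Q_j+\operatorname{Var}\phi(j\tau)\big]\le CN\,\mathbb E\Big[\ell P(j\tau)+\Gamma\int_{j\tau}^{(j+1)\tau}(P/\ell)^{1/2}\langle|\nabla\mu|^2\rangle^{1/2}dt\Big].$$

Average over $j$. The $Q_j$ telescope, and (8) and (10) give

$$\theta\le CN\overline P\big[\ell+(\xi^3D/\ell)^{1/2}\big]+\sigma\overline P/\theta .$$

With $\ell=L^\star$, this is $\mathcal R\le C(NL^\star+\xi/\theta)$. ∎

The last constant does not depend on $\theta$. Applied to a single droplet in the random flow, the bound shows that the planar radius in Theorem 1 is optimal up to the factor $G^{1/3}$.

The supremum in Theorem 2 is unavoidable. For the emulsions constructed above, all nonzero wavevectors exceed $c/R$, so (9) and (10) give $\mathcal R\asymp R$. Every size between $C\xi$ and $cL^\star$ is therefore sustained, up to a constant factor, by some initial condition. Equation (1) cannot hold for all solutions.

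***The sine flow. —*** The flow of Ref. [1] alternates the shears

$$v_x=-\frac{aL}{\pi T}\sin\frac{2\pi y}L,\qquad v_y=\frac{aL}{\pi T}\sin\frac{2\pi x}L,$$

each for a time $T/2$. Here $a=2\pi^2\alpha$ in their notation and need not be an integer. Again $S=a/T$, and Theorem 1 applies for every $a$. We now bound the domain size from above, with no randomisation of the flow.

**Theorem 3.** *Let $\ell=\xi(D/a)^{1/3}$ satisfy $\xi\le\ell\le L/2$, and put $N=\ln(L/\ell)$. There is $C$, depending only on $\theta$, such that $a\ge CN^3$ implies*

$$\mathcal R_{\max}\le C(aN)^2\ell .$$

For $a$ of order $N^3$ this gives $\mathcal R_{\max}\le CN^7\xi D^{1/3}$, which is (1) up to logarithms.

We need a finite-time mixing estimate for the period map $\Phi$, written in the angles $2\pi x/L$ and $2\pi y/L$. Related estimates for standard maps appear in Ref. [17]. Our proof uses the anti-integrable coding of Aubry and Abramovici [18].

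**Lemma 3.** *Let $a$ be large, and let $f,g$ take values in $[-1,1]$ and have Lipschitz constants at most $K$. Then for $n\ge1$,*

$$|\operatorname{Cov}(f,g\circ\Phi^n)|\le C\big(na^{-1/3}+K2^{-n}\big).$$

*Proof.* We may assume $na^{-1/3}\le1$. Orbits are sequences with

$$z_{j+1}=z_{j-1}+(-1)^ja\sin z_j\pmod{2\pi},$$

and $\Phi^n(z_0,z_1)=(z_{2n},z_{2n+1})$. Under the area measure, every consecutive pair is uniformly distributed. We take representatives in $[-\pi/2,3\pi/2)$ and indices $-n\le j\le3n+1$.

Call $s$ a *symbol* if $a\sin s\in2\pi\mathbb Z$ and $|\cos s|\ge a^{-1/3}$. Let $I(s)$ be the interval around $s$ on which $a|\sin z-\sin s|\le2\pi$. On it the sine is monotone, and $\cos z=(1+O(a^{-1/3}))\cos s$.

Given the two end values and symbols $s_j$ for $-n<j\le3n$, consider the equations

$$a\sin z_j=a\sin s_j+(-1)^j(z_{j+1}-z_{j-1}),\qquad z_j\in I(s_j).\tag{12}$$

Solving each one for $z_j$ defines a map of $\prod_jI(s_j)$ into itself. Its derivative with respect to each neighbour is at most $2a^{-2/3}\le1/4$, so it is a contraction. Hence (12) has a unique solution, which is an orbit. Different data give different orbits, since an orbit determines its end values and its symbols.

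We next compute the probability of these orbits. The derivative $J_j=\partial z_j/\partial z_{-n+1}$, at fixed $z_{-n}$, obeys

$$J_{j+1}=J_{j-1}+(-1)^ja\cos z_j\,J_j,\qquad J_{-n}=0,\quad J_{-n+1}=1 .$$

By induction, $|J_{j+1}/J_j|=a|\cos s_j|\,(1+O(a^{-1/3}))$. Changing variables from $z_{-n+1}$ to $z_{3n+1}$, the normalised area measure on these orbits becomes

$$\frac{dz_{-n}\,dz_{3n+1}}{(2\pi)^2}\prod_j\frac{1+O(a^{-1/3})}{a|\cos s_j|}.$$

Moreover $\sum_s(a|\cos s|)^{-1}=1+O(a^{-1/3})$. Indeed, the intervals $a|\sin z-\sin s|\le\pi$ have lengths $2\pi(1+O(a^{-1/3}))/a|\cos s|$, and they tile the circle up to a set of measure $O(a^{-1/3})$.

The coded orbits therefore have probability $1-O(na^{-1/3})$. Their symbols are independent, up to a total variation error of the same order.

Finally, if two coded orbits share the symbol $s_j$, their difference satisfies $|\Delta_j|\le\frac14(|\Delta_{j-1}|+|\Delta_{j+1}|)$. So the symbols with $j\le n$ determine $(z_0,z_1)$ to within $C2^{-n}$, and those with $j>n$ determine $(z_{2n},z_{2n+1})$ to the same accuracy. Up to errors $CK2^{-n}$, the two observables are functions of disjoint sets of symbols. The bound follows. ∎

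*Proof of Theorem 3.* Let $\varrho$ be a smooth mollifier supported in a disc of radius $\ell$, and let $\|\cdot\|$ denote the root mean square. The field $\phi_\ell=\varrho*\phi$ obeys $\partial_t\phi_\ell+v\cdot\nabla\phi_\ell=H$, where the usual commutator identity [19] gives

$$H=\Gamma\nabla^2(\varrho*\mu)+\int\nabla\varrho(h)\cdot[v(x)-v(x-h)]\,[\phi(x-h)-\phi(x)]\,dh .$$

By (8), (9) and $\ell^3=\Gamma\xi/S$,

$$\overline{\|H\|^2}\le C\overline P\,\big(\Gamma S\xi/\ell^2+S^2\ell\big)\le CS^2\ell\overline P .$$

Put $t_j=jnT$ and $P_j=P(t_j)$. Let $f_j$ be obtained by truncating $\phi(t_j)$ to $[-1,1]$ and then mollifying. Its Lipschitz constant in the angles is at most $CL/\ell$. Truncation changes $\phi$ by at most $2W^{1/2}$. Since $\xi\le\ell$, Eq. (9) shows that $f_j$ lies within $C(\ell P_j)^{1/2}$ of both $\phi(t_j)$ and $\phi_\ell(t_j)$.

Integrating along trajectories, we obtain

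$$\epsilon_j:=\|f_{j+1}\circ\Phi^n-f_j\|\le\int_{t_j}^{t_{j+1}}\|H\|\,dt+C(\ell P_j)^{1/2}+C(\ell P_{j+1})^{1/2}.$$

Choose $n=\lceil C_1N\rceil$ with $C_1$ large, and then the constant in $a\ge CN^3$ large. Lemma 3 gives $|\operatorname{Cov}(f_j,f_{j+1}\circ\Phi^n)|\le\theta/8$, so that $\operatorname{Var}f_j\le\theta/8+\epsilon_j$. By (10),

$$\theta\le2\operatorname{Var}f_j+C\ell P_j\le\theta/4+2\epsilon_j+C\ell P_j .$$

Thus $\epsilon_j^2+\ell P_j\ge c>0$ for every $j$.

On the other hand, the mean of $P_j$ over $j$ is at most $Cna\overline P$, by the remark after (8). The mean of $\epsilon_j^2$ is then at most $C(na)^2\ell\overline P$. Hence $\overline P\ge c/[(na)^2\ell]$. ∎

We have shown that the exponent $1/3$ proposed in Ref. [1] is exact for the largest domain size that alternating uniform shears can sustain, at any composition. The lower bound carries over to the half-width of the correlation function used there, by the first inequality in (9). It also holds without the passive approximation: a Stokes flow driven by the capillary force only adds a negative term to (2), so the proof of Theorem 1 is unchanged at any viscosity.

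Several questions remain open. The upper bounds concern the interface length and not the correlation length. The single droplet survives for an open set of data, but the emulsions are spatially periodic and presumably unstable to Ostwald ripening. We do not prove that a generic quench reaches the maximal size, or that droplet sizes are exponentially distributed. The constants in Theorem 2 depend on $a$, so the theorem does not decide between $\lambda$ and $S$ as the relevant rate at large amplitude. Finally, Theorem 3 stops at $L/\ell\sim\exp(ca^{1/3})$. Going further at fixed $a$ would seem to require quantitative control of the elliptic islands, beyond the positive entropy recently announced for the related standard map [20].
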